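\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}\newcommand{\bA}{\mathbf A}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spn}{\operatorname{span}}\newcommand{\End}{\operatorname{End}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{Equicontinuous actions of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader and Gelander proved a properness theorem for equicontinuous actions of semisimple groups. We determine exactly which connected linear algebraic groups, over a local field of any characteristic, satisfy its conclusion. We do the same for connected locally compact groups, and give a necessary and sufficient condition for second countable ones. As applications we characterize the minimal and the sealed algebraic groups in positive characteristic, a case left open by Bader and Leibtag, and prove decay of matrix coefficients.
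\end{abstract}
\maketitle
\tableofcontents

\section{Historical background and introduction}

Two kinds of rigidity for simple groups over local fields were discovered separately. One is the decay of matrix coefficients, due to Howe--Moore \cite{HM} and Zimmer, and extended to reflexive Banach spaces by Veech. The other is the closedness of homomorphic images, which goes back to van Est, Goto and Omori. Bader and Gelander \cite{BG} derived both from one theorem, which we now recall.

For a locally compact group $G$, a \emph{$G$-space} will mean a $G$-set $X$ with a uniform structure $S$ and an $S$-compatible Hausdorff topology $T$. The action is required to be equicontinuous for $S$, and jointly continuous for both $T$ and the topology $T_S$ of $S$. We call $X$ \emph{admissible} if no non-compact closed normal subgroup fixes a point. We say that $G$ has \emph{property} (P) if for every admissible $X$ the map
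\begin{equation}\label{map}
G\times (X,T_S)\to (X,T_S)\times (X,T),\qquad (g,x)\mapsto (x,gx)
\end{equation}
is universally closed, that is, closed and proper.

\begin{thm}[{\cite[Theorem 4.1]{BG}}]\label{BG}
Quasi-semisimple groups have property {\rm (P)}.
\end{thm}

The quasi-semisimple (qss) groups are defined by a Cartan decomposition and by generation by contraction groups. They include the semisimple groups over all local fields, but not a group as basic as $\SL_2(k)\ltimes k^2$.

Outside this class, some consequences of (P) are known in characteristic zero. The Mautner phenomenon for unitary representations was worked out by Moore \cite{Mo} for connected Lie groups and by Wang \cite{Wa} for $p$-adic ones. Ruppert \cite{Ru} and Mayer \cite{Ma} studied semigroup compactifications and closed images for connected groups. The closest recent works concern connected algebraic groups over local fields of characteristic zero. Bader and Leibtag \cite{BL} determined which of them are \emph{minimal} (have no coarser Hausdorff group topology) and which are \emph{sealed} (have closed image under every continuous homomorphism to a Hausdorff group). They suggested that the assumption on the characteristic might be removable, and left this open. Leibtag \cite{Le} then studied the weakly almost periodic compactifications of the same groups. These papers use Levi decompositions or the exponential map, and do not treat general equicontinuous actions.

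Our main theorem decides (P) for all connected linear algebraic groups. Call a $k$-cocharacter $\lambda$ of $\bG$ \emph{contracting} if it is not central and $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists for every $g\in\bG(k)$.

\begin{thm}\label{main}
Let $k$ be a local field of any characteristic, $\bG$ a connected linear algebraic $k$-group and $G=\bG(k)$.
\begin{enumerate}
\item $G$ has property {\rm (P)} if and only if its center is compact and $\bG$ has no contracting cocharacter.
\item The map \eqref{map} is universally closed for all admissible $G$-spaces with $T=T_S$ if and only if the center of $G$ is compact.
\end{enumerate}
\end{thm}

A contracting cocharacter rescales the Haar measure. So a unimodular $G$ has (P) exactly when its center is compact, while the group $k^\times\ltimes k$ separates (1) from (2). Theorem~\ref{nets} is a version with no assumption on $\bG$.

We also obtain a criterion for general locally compact groups, which contains Theorem~\ref{BG} (Theorem~\ref{criterion}), and the classification of connected groups with (P) (Theorem~\ref{connected}). The following application extends the characterizations of \cite{BL} to positive characteristic.

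\begin{thm}\label{images}
Let $G$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item $G$ is minimal if and only if its center is compact.
\item $G$ is sealed if and only if $G/N$ has compact center for every closed normal subgroup $N$.
\end{enumerate}
\end{thm}

The basic mechanism can be seen in a small example.

\begin{thm}[toy case]
Let $\SL_2(k)\ltimes k^2$ act continuously by isometries on a metric space. A point $x$ fixed by an unbounded set of translations is fixed by all translations.
\end{thm}

\begin{proof}
Let the translations $w_n=(\alpha_n,\beta_n)$ fix $x$, where by symmetry $\beta_n\to\infty$. Given $s\in k$, put $v_n=\left(\begin{smallmatrix}1&s/\beta_n\\0&1\end{smallmatrix}\right)$. The commutator $[v_n,w_n]$ is the translation $(s,0)$, and it moves $x$ by at most $2d(v_nx,x)\to0$. Hence the first axis fixes $x$. Repeating the argument with translations along this axis gives the second one.
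\end{proof}

Here no element is contracted by $w_n$. Instead, elements tending to the identity are sheared into a polynomial curve. This is the shearing principle of Margulis and Ratner (see \cite{MT}), used for the Mautner phenomenon in \cite{Le}. In characteristic $p$ the resulting curves need not fill out algebraic subgroups; an example is $\{s^p-s\}\subset k$. Our main new step is to work with the \emph{space of additive curves} in a stabilizer, which is a vector space under reparametrization. We combine this with restriction of scalars to a subfield $k^q$, a device used in \cite{MS}, and with the zig-zag argument of \cite{BG}.

\subsection{The structure of the paper}
\S\ref{prel} collects the results we quote. \S\ref{exp} gives the general criterion and treats connected groups. In \S\ref{curves} we study curves in stabilizers, and in \S\ref{proof} we prove Theorem~\ref{main}. The applications are in \S\ref{hom} and \S\ref{banach}. In \S\ref{further} we disprove a natural strengthening of the main theorem and say what remains open.

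\section{Preliminaries}\label{prel}

\subsection{Uniform structures and length functions}
The topology $T$ is \emph{$S$-compatible} if for all $y\in O\in T$ there are $y\in O'\in T$ and $U\in S$ with $UO'\subset O$. In particular $T\subset T_S$. The Hausdorff assumption on $T$ is tacit in \cite{BG}. We use the following facts \cite[Theorem 2.13, Lemmas 2.9 and 2.11]{BG}.
\begin{itemize}
\item[(U1)] The map \eqref{map} is universally closed if and only if $(g_\alpha)$ has a convergent subnet whenever $x_\alpha$ converges in $T_S$ and $g_\alpha x_\alpha$ converges in $T$.
\item[(U2)] If $x_\alpha\to x$ in $T_S$, then $g_\alpha x_\alpha\to y$ in $T$ if and only if $g_\alpha x\to y$ in $T$.
\item[(U3)] If $g_\alpha x\to y$ in $T_S$, then $g_\alpha^{-1}y\to x$ in $T_S$.
\end{itemize}

The \emph{Mautner set} of a net $(g_\alpha)$ in $G$ is
\[
M(g_\alpha)=\bigcap_{V,\alpha_0}\ \overline{\bigcup_{\alpha\ge\alpha_0}g_\alpha Vg_\alpha^{-1}},
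\]
where $V$ runs over the identity neighborhoods. It consists of the limits of $g_\beta v_\beta g_\beta^{-1}$, where $(g_\beta)$ is a subnet and $v_\beta\to e$.

\begin{lem}\label{mautner}
If $x_\alpha\to x$ in $T_S$ and $g_\alpha x_\alpha\to y$ in $T$, then $M(g_\alpha)$ fixes $y$.
\end{lem}

\begin{proof}
Let $g_\beta v_\beta g_\beta^{-1}\to u$. The net $g_\beta v_\beta x_\beta=(g_\beta v_\beta g_\beta^{-1})g_\beta x_\beta$ converges to $y$ by (U2), and to $uy$ by joint continuity.
\end{proof}

A \emph{length} on $G$ is a continuous function $\ell\ge0$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Its zero set is a closed subgroup.

\begin{lem}\label{length}
A point stabilizer $G_y$ in a $G$-space is an intersection of zero sets of lengths. If $G$ is second countable, one length suffices.
\end{lem}

\begin{proof}
If $d\le1$ is a uniformly continuous pseudometric, then so is $d'=\sup_g d(g\cdot,g\cdot)$, by equicontinuity. The lengths $g\mapsto d'(gy,y)$ cut out $G_y$. If $G$ is second countable, countably many $\ell_n$ do so, and we take $\sum2^{-n}\ell_n$.
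\end{proof}

The next construction is well known.

\begin{lem}\label{bohr}
A second countable locally compact group $G$ with non-compact center $Z$ has a continuous injective homomorphism with non-closed image into a Hausdorff group.
\end{lem}

\begin{proof}
The Bohr compactification $b:Z\to bZ$ is injective with dense image, and is not onto by the open mapping theorem. Map $G$ to $(G\times bZ)/\{(z,b(z)^{-1}):z\in Z\}$.
\end{proof}

\subsection{Algebraic groups}\label{alg}
Algebraic groups are smooth, affine and defined over the local field $k$. They are written in boldface, and their groups of $k$-points in the corresponding italic letters. Let $\bG$ be connected. Fix an embedding $\bG\subset\mathbf{SL}_d$, so that $G$ is closed in the space of matrices. A \emph{curve} is a polynomial map $\Gamma:k\to G$ with $\Gamma(0)=e$. Non-constant curves are unbounded. Let $\bR$ be the largest $k$-split unipotent normal subgroup of $\bG$. We quote the following.

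\begin{itemize}
\item[(A1)] $G$ is a $k$-analytic manifold, and its non-empty open subsets are Zariski dense in $\bG$. The Weil restriction of $\bG$ to a subfield of finite index is smooth and connected \cite[\S A.5]{CGP}.
\item[(A2)] A $k$-homomorphism $f:\bG\to\bH$ induces a homeomorphism of $G/\ker f|_G$ onto a closed subgroup of $H$ \cite[Proposition 2.2]{BDL}. It is onto $H$ if $\bH$ is the quotient by a split unipotent normal subgroup.
\item[(A3)] A connected unipotent group is split if and only if it is generated, as an algebraic group, by curves. If it is split and commutative, and is killed by $p$ when $\operatorname{char}k=p>0$, then it is isomorphic to $\bG_a^n$ \cite[Theorems B.2.5 and B.3.4]{CGP}.
\item[(A4)] For a $k$-cocharacter $\lambda$, let $Z_\lambda$ be its centralizer in $G$, and let $U_\pm$ consist of the $g\in G$ with $\lambda(t)^{\pm1}g\lambda(t)^{\mp1}\to e$ as $t\to0$. Then $U_-Z_\lambda U_+$ is the set of $k$-points of a Zariski open subset of $\bG$ \cite[Proposition 2.1.8]{CGP}.
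\item[(A5)] There are a $k$-split torus $\bA<\bG$ and a compact $C\subset G$ with $G=CARC$.
\end{itemize}

Statement (A5) is the Cartan decomposition of $\bG/\bR$. It is classical in characteristic zero, where this quotient is reductive. In general the quotient is quasi-reductive, and the decomposition is due to Solleveld \cite{So}. The centralizer of a maximal split torus in such a group is compact modulo the torus; see also \cite[Proposition A.5.7]{Co}.

By (A1) and (A4), $G$ is generated by $U_+$, $Z_\lambda$ and $U_-$. Hence the closed subgroup $N_\lambda$ generated by $U_+$ and $U_-$ is normal. If $\lambda$ is not central then $N_\lambda$ is not compact, since a non-trivial element of $U_\pm$ has an unbounded orbit under $\lambda(k^\times)$.

For a connected normal subgroup $\bH$, let $\|g\|_H$ be the operator norm of conjugation by $g$ on the linear span of $H$. Put $\|g\|=\|g\|_G$. A set is \emph{bounded modulo} a normal subgroup $N$ if it lies in $CN$ with $C$ compact. By (A2):
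\begin{itemize}
\item[$(*)$] a set on which $\|g\|_H$ and $\|g^{-1}\|_H$ are bounded is bounded modulo the centralizer $Z_G(H)$.
\end{itemize}
A \emph{weight} of a split torus in $\bG$ will mean a weight of its conjugation action on $\spn(G)$.

\begin{lem}\label{torus}
Let $\bA<\bG$ be a split torus and $(a_\alpha)$ a net in $A$. After passing to a subnet, there is a cocharacter $\lambda$ of $\bA$ such that for each weight $\chi$ the limit of $|\chi(a_\alpha)|$ is $0$, finite and non-zero, or $\infty$, according as $\langle\chi,\lambda\rangle$ is positive, zero or negative.
\end{lem}

\begin{proof}
We may assume that all the limits exist in $[0,\infty]$. Define $\xi_\alpha\in X_*(\bA)\otimes\mathbb R$ by $\langle\chi,\xi_\alpha\rangle=-\log|\chi(a_\alpha)|$. These vectors eventually stay within bounded distance of the rational subspace killed by the weights with finite non-zero limit. So this subspace contains a vector with the required signs, and hence an integral one.
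\end{proof}

\section{Expanding groups}\label{exp}

\begin{defn}
A locally compact group $G$ is \emph{expanding} if for every net $g_\alpha\to\infty$ the set $M(g_\alpha)$ lies in no compact subgroup. It satisfies (S) if every non-compact point stabilizer in a $G$-space contains a non-compact closed normal subgroup of $G$.
\end{defn}

Condition (S) does not involve $T$, since one may always take $T=T_S$.

\begin{thm}\label{criterion}
An expanding group satisfying {\rm (S)} has property {\rm (P)}. Conversely, a second countable locally compact group with property {\rm (P)} is expanding and satisfies {\rm (S)}.
\end{thm}

\begin{proof}
Suppose that \eqref{map} is not universally closed. By (U1) and Lemma~\ref{mautner}, some point is fixed by $M(g_\alpha)$ for a net $g_\alpha\to\infty$. If $G$ is expanding and satisfies (S), then $X$ is not admissible. This proves the first claim. Also (P) implies (S): an orbit whose stabilizer contains no non-compact closed normal subgroup is admissible, so the stabilizer is compact.

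Now let $G$ be second countable and not expanding. Say $g_\alpha\to\infty$ and $M(g_\alpha)$ lies in a compact subgroup $M$. We construct a $G$-space with compact stabilizers which violates (P).

For each compact $C\subset G\setminus M$ there is an identity neighborhood $V$ with $g_\alpha Vg_\alpha^{-1}\cap C=\emptyset$ eventually. Countably many such $C$ have interiors covering $G\setminus M$. So we can extract a sequence $g_n\to\infty$ with $M(g_n)\subset M$. We thin it out so that for every compact $K$ the sets $Kg_nK$ with $n$ large are pairwise disjoint. (Sparse sequences are used similarly in \cite{Ch}.)

Let $V$ range over the symmetric, open, precompact identity neighborhoods normalized by $M$. Put $X=G\sqcup G/M$, and let $S$ be generated by the $G$-invariant entourages
\[
U_V=\{(g,gv),\ (gM,gvM):g\in G,\ v\in V\}.
\]
Then $T_S$ is the usual topology. Let $T$ be generated by the open subsets of $G$ and the sets
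\[
O(h,V,m)=hVM/M\ \cup\ \bigcup_{n\ge m}hVMg_nV .
\]
If $h'M\in O(h,V,m)$, then $O(h',V',m)\subset O(h,V,m)$ for small $V'$. So for fixed $h$ these sets form a neighborhood base at $hM$. The inclusions
\[
U_VO(h,V,m)\subset O(h,V^2,m),\qquad (ghVh^{-1})\,O(h,V,m)\subset O(gh,V^2,m)
\]
show that $T$ is $S$-compatible and that the action is jointly continuous for $T$.

We check that $T$ is Hausdorff. As $g_n\to\infty$, only pairs $hM\ne h'M$ need attention. Suppose $O(h,V_j,j)$ meets $O(h',V_j,j)$ for a decreasing base $(V_j)$. For large $j$, sparseness shows that $hV_jMg_nV_j$ meets $h'V_jMg_nV_j$ for some $n\ge j$. Thus $g_nV_j^2g_n^{-1}$ meets $MV_jh^{-1}h'V_jM$. In the limit $M(g_n)$ meets $Mh^{-1}h'M$, which contradicts $hM\neq h'M$.

Finally, $g_n\cdot e\to eM$ in $T$, so \eqref{map} is not universally closed.
\end{proof}

\begin{rem}
(1) A qss group is expanding. Indeed, write $g_\alpha=c_\alpha a_\alpha c'_\alpha$ with $c_\alpha\to c$ and $c_\alpha'$ bounded. Then $M(g_\alpha)$ contains the $c$-conjugate of $\{u:a_\alpha^{-1}ua_\alpha\to e\}$, which along a subnet is not precompact. Condition (S) for qss groups is proved in \cite{BG}.

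(2) Among second countable groups, (P) passes to finite products. A product of expanding groups is expanding. By Lemma~\ref{mautner}, a non-compact stabilizer in it meets one factor in a non-compact stabilizer, to which (S) applies. So Theorem~\ref{main} also covers products over different local fields.

(3) Restricted products behave differently. In $\SL_2(\mathbb A_{\mathbb Q})$, let $g_n$ be $\operatorname{diag}(p_n,p_n^{-1})$ at the $n$-th prime $p_n$ and trivial elsewhere. Then $g_n\to\infty$ and $M(g_n)=\{e\}$. So this group fails (P) and is not qss, contrary to the remark on adelic groups in \cite[\S3]{BG}.
\end{rem}

A connected locally compact group $G$ has a largest compact normal subgroup $K$, and $G/K$ is a Lie group by the Gleason--Yamabe theorem. Let $\mathfrak g$ be its Lie algebra.

\begin{thm}\label{connected}
A connected locally compact group has property {\rm (P)} if and only if $\Ad:G/K\to\End(\mathfrak g)$ is a proper map.
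\end{thm}

\begin{proof}
If $\Ad$ is not proper, some sequence tending to infinity in $G/K$ has trivial Mautner set. The $G/K$-space constructed above then violates (P) for $G$.

Assume that $\Ad$ is proper and let $g_\alpha\to\infty$. Along a subnet there are $Y_\alpha\to0$ in $\mathfrak g$ with $\Ad(g_\alpha)Y_\alpha\to Y\ne0$. So $\exp(\mathbb RY)$ lies in the Mautner set of $(g_\alpha K)$. This is the image of $M(g_\alpha)$, as $G\to G/K$ is open and proper. The operator $\operatorname{ad}Y$ is nilpotent, by continuity of the characteristic polynomial. If it is non-zero, $\Ad\exp(\mathbb RY)$ is unbounded. If it is zero, $\exp(\mathbb RY)$ is a non-trivial central subgroup of $G/K$, hence not precompact. Thus $G$ is expanding.

By Lemma~\ref{length}, (S) will follow once we show this: if $\ell$ is a length with zero set $L$ and $(l_\alpha)$ is a net in $L$, then all conjugates of $M(l_\alpha)$ lie in $L$. We use a connectedness argument in the manner of van Dantzig and van der Waerden.

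On the manifold $G/LK$, the function $\bar\ell(gLK)=\min_{\kappa\in K}\ell(g\kappa)$ is continuous and $L$-invariant, and it vanishes only at the base point $o$. Let $Q$ be a compact neighborhood of $o$ and choose $\epsilon>0$ with $\bar\ell\ge\epsilon$ on $\partial Q$. The component of $o$ in $\{\bar\ell<\epsilon\}$ is open, $L$-invariant and contained in $Q$. So every $g$ near $e$ satisfies $Lg\subset CL$ for some compact $C$. This property passes to products, so it holds for all $g\in G$.

Now let $l_\alpha v_\alpha l_\alpha^{-1}\to u$ with $v_\alpha\to e$, and let $g\in G$. Write $l_\alpha^{-1}g\in c_\alpha L$ with $c_\alpha$ bounded. Then $\ell(g^{-1}ug)=\lim\ell(c_\alpha^{-1}v_\alpha c_\alpha)=0$.
\end{proof}

\section{Curves in stabilizers}\label{curves}

From now on $\bG$ is as in \S\ref{alg}. The first lemma produces curves. It uses power series in place of the exponential map.

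\begin{lem}[Rescaling lemma]\label{rescale}
Let $\bH$ be a connected normal subgroup and suppose that $\|g_\alpha\|_H\to\infty$. After passing to a subnet, there is a non-constant curve $\Gamma$ such that for each $s\in k$ we have $\Gamma(s)=\lim g_\alpha v_\alpha g_\alpha^{-1}$ for some $v_\alpha\to e$ in $H$.
\end{lem}

\begin{proof}
Take an analytic chart $\Theta(y)=1+\sum_{\mu\ne0}a_\mu y^\mu$ of $H$ at $e$, with matrix coefficients $a_\mu$. Rescaling $y$, we may assume that the $a_\mu$ are bounded. Choose $m$ so that the $a_\nu$ with $0<|\nu|\le m$ span the same space as all the $a_\mu$, and put
\[
b_\alpha=\max_{0<|\nu|\le m}\|g_\alpha a_\nu g_\alpha^{-1}\|.
\]
There is a constant $c$ with $\|g_\alpha a_\mu g_\alpha^{-1}\|\le cb_\alpha$ for all $\mu$ and $\alpha$. By (A1), $H$ lies in the span of $1$ and the $a_\mu$, so $b_\alpha\to\infty$.

Fix $\varpi\in k$ with $0<|\varpi|<1$. Let $t_\alpha$ be the power of $\varpi$ of largest absolute value such that all the matrices $t_\alpha^{|\nu|}g_\alpha a_\nu g_\alpha^{-1}$, $0<|\nu|\le m$, have norm at most $1$. Then $t_\alpha\to0$, eventually $|t_\alpha|^mb_\alpha\le1$, and one of these matrices has norm at least $|\varpi|^m$. Pass to a subnet along which they all converge.

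For fixed $y$, the terms of $g_\alpha\Theta(t_\alpha y)g_\alpha^{-1}$ of degree greater than $m$ contribute at most $c\sum_{|\mu|>m}|t_\alpha|^{|\mu|-m}\|y\|^{|\mu|}$, which tends to $0$. So $g_\alpha\Theta(t_\alpha y)g_\alpha^{-1}$ converges pointwise to a non-constant polynomial map into $G$. Restrict it to a suitable line through the origin.
\end{proof}

For the rest of this section, $\ell$ is a length on $G$ with zero set $L$. We call $L$ \emph{large} if it contains a non-compact closed normal subgroup of $G$.

\begin{prop}\label{abelian}
If $L$ contains a non-constant curve $\Gamma$ lying in a commutative normal subgroup of $G$, then $L$ is large.
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to an additive curve.}
Triangularize the commuting matrices $\Gamma(s)$ over $\bar k$. The diagonal entries are polynomials with product $1$, so $\Gamma(s)$ is unipotent. In characteristic $p$, replace $\Gamma$ by its last non-trivial $p^j$-th power. By (A3), the $G$-conjugates of $\Gamma$ then generate a normal subgroup $\bW\cong\bG_a^n$. We write $W=k^n$ additively.

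Replace $\Gamma$ by a non-constant curve of least degree in $L\cap W$. For each $h\in k$, the curve $s\mapsto\Gamma(s+h)-\Gamma(s)-\Gamma(h)$ lies in $L\cap W$ and has smaller degree, so it vanishes. Thus $\Gamma$ is additive, and
\[
g\Gamma(s)g^{-1}=\sum_{p^i\le q}w_i(g)s^{p^i}
\]
for some power $q$ of $p$ and regular maps $w_i:\bG\to\bW$. In characteristic zero there is only the linear term, and we put $q=1$.

Let $\mathcal V$ be the group of additive curves in $W$ of degree at most $q$. The rule $(c\cdot\Delta)(s)=\Delta(cs)$ makes it a $k$-vector space, which is finite dimensional because $[k:k^q]<\infty$. Convergence of coefficients is a Hausdorff vector space topology on $\mathcal V$, hence the usual one. The curves with values in $L$ form a subspace $\mathcal V_L$.

\medskip\noindent
\emph{Step 2: $g\Gamma g^{-1}\in\mathcal V_L$ for all $g$ near $e$.}
Otherwise there are $g_n\to e$ such that $g_n\Gamma g_n^{-1}$ is non-zero in $\mathcal V/\mathcal V_L$. Normalize these vectors and pass to a subsequence. We obtain $c_n\in k$ and $\Delta_n\in\mathcal V_L$ with
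\[
c_n\cdot(g_n\Gamma g_n^{-1})+\Delta_n\longrightarrow\Delta\notin\mathcal V_L.
\]
The value of the left side at $s$ is $g_n\Gamma(c_ns)g_n^{-1}+\Delta_n(s)$, which has length at most $2\ell(g_n)$. Hence $\ell(\Delta(s))=0$ for all $s$, a contradiction.

\medskip\noindent
\emph{Step 3: $g\Gamma g^{-1}\in\mathcal V_L$ for all $g\in G$.}
Let $f$ be a linear form on $\mathcal V$ vanishing on $\mathcal V_L$, and put $k'=k^q$. The map $f^q:\mathcal V\to k'$ is additive. For $c\in k$ and $w\in W$, the curve $c^qws^{p^i}$ is the scalar multiple of $ws^{p^i}$ by $c^{q/p^i}$, so
\[
f(c^qws^{p^i})^q=(c^q)^{q/p^i}f(ws^{p^i})^q.
\]
Therefore $f^q$ is a polynomial over $k'$ in the $k'$-coordinates of the coefficients of a curve. It follows that $g\mapsto f(g\Gamma g^{-1})^q$ is a regular function on the Weil restriction of $\bG$ to $k'$, whose group of $k'$-points is $G$. It vanishes near $e$ by Step 2. By (A1) over the local field $k'$, it vanishes identically.

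Thus $L$ contains the closed normal subgroup generated by the unbounded set $\Gamma(k)$.
\end{proof}

\begin{prop}\label{radical}
If $L\cap R$ contains a non-constant curve, then $L$ is large.
\end{prop}

\begin{proof}
Let $R_j$ be the closures of the terms of the lower central series of the nilpotent group $R$. Take $j$ maximal such that $L\cap R_j$ contains a non-constant curve $\Gamma$.

Suppose that $\Gamma$ does not centralize $R$. Then $\Gamma(s)r\Gamma(s)^{-1}$ is a non-constant polynomial for some $r\in R$, so $\|\Gamma(s_n)\|_R\to\infty$ for some sequence $s_n$. Lemma~\ref{rescale} gives a non-constant curve whose values have the form
\[
\lim\Gamma(s_n)v_n\Gamma(s_n)^{-1}=\lim[\Gamma(s_n),v_n],\qquad v_n\in R,\ v_n\to e.
\]
These values lie in $L\cap R_{j+1}$, contrary to the choice of $j$. So $\Gamma$ lies in the center of $R$, and Proposition~\ref{abelian} applies.
\end{proof}

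\section{The main theorem}\label{proof}

\begin{thm}\label{stab}
Let $L$ be the zero set of a length $\ell$ on $G$. If $\|\cdot\|$ is unbounded on $L$, then $L$ is large.
\end{thm}

\begin{proof}
Choose $l_n\in L$ with $\|l_n\|\to\infty$. By Proposition~\ref{radical} we may assume that $L\cap R$ contains no non-constant curve.

\medskip\noindent
\emph{Step 1: A decomposition of $l_n$.}
By Lemma~\ref{rescale} and our assumption, $\|\cdot\|_R$ is bounded on the group $L$. By $(*)$, $L$ is bounded modulo $Z_G(R)$. Let $\bH$ be the identity component of the Zariski closure of $Z_G(R)$. It is normal in $\bG$ and centralizes $\bR$, and $H$ has finite index in $Z_G(R)$. So $L$ is bounded modulo $H$.

The largest split unipotent normal subgroup $\bR'$ of $\bH$ is normalized by $G$, hence normal in $\bG$ by (A1). So it lies in $\bR$, and is therefore central in $\bH$. Apply (A5) to $\bH$ and pass to a subsequence. We get
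\[
l_n=c_na_nr_nc_n',\qquad c_n\to c,\quad c'_n\to c',\quad a_n\in A,\quad r_n\in R',
\]
where $\bA<\bH$ is a split torus. Let $\lambda$ be given by Lemma~\ref{torus} for $(a_n)$.

\medskip\noindent
\emph{Step 2: $\lambda$ is not central in $\bG$.}
Otherwise all $|\chi(a_n)|$ have finite non-zero limits, and $(a_n)$ is bounded modulo $Z(G)$ by $(*)$. Then the image of $(l_n)$ in $G/R$ is bounded modulo the center. So $l_nv_nl_n^{-1}\to e$ in $G/R$ whenever $v_n\to e$. The non-constant curve given by Lemma~\ref{rescale} for $(l_n)$ and $\bG$ thus lies in $L\cap R$, contrary to our assumption.

\medskip\noindent
\emph{Step 3: $N_\lambda\subset L$.}
We follow the zig-zag argument of \cite{BG}. Put $h_n=a_nr_n$ and $\ell'(g)=\ell(cgc^{-1})$. Since $\ell(ch_nc')\to0$, we have $\ell'(h_nh_m^{-1})\to0$ as $n,m\to\infty$.

An element $u\in U_\pm$ is a limit of commutators $[u,\lambda(t)]$, which lie in the closed normal subgroup $H$. Hence $U_\pm\subset H$, and $r_n$ commutes with $U_\pm$. Choose $n(m)\ge m$ so large that $|\chi(a_{n(m)}a_m^{-1})|$ tends to $0$ when $\langle\chi,\lambda\rangle>0$, and to $\infty$ when $\langle\chi,\lambda\rangle<0$. Then $b_m=h_{n(m)}h_m^{-1}$ satisfies $b_m^{\pm1}ub_m^{\mp1}\to e$ for $u\in U_\pm$. Therefore
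\[
\ell'(u)\le2\ell'(b_m)+\ell'(b_m^{\pm1}ub_m^{\mp1})\to0 .
\]
So $\ell'$ vanishes on the normal subgroup $N_\lambda$, and hence so does $\ell$. By Step 2, $N_\lambda$ is not compact.
\end{proof}

\begin{thm}\label{nets}
Let $\bG$ be any connected linear algebraic $k$-group and $X$ an admissible $G$-space. Suppose that $x_\alpha\to x$ in $T_S$ and $g_\alpha x_\alpha\to y$ in $T$. Then $\limsup\|g_\alpha\|<\infty$. If $T=T_S$, then a tail of $(g_\alpha)$ is bounded modulo $Z(G)$.
\end{thm}

\begin{proof}
Suppose that $\|g_\alpha\|\to\infty$ along a subnet. By Lemmas~\ref{rescale} and~\ref{mautner}, $G_y$ contains a non-constant curve $\Gamma$. By Lemma~\ref{length}, $G_y$ is the zero set of a length. If $\Gamma$ is central, Proposition~\ref{abelian} shows that $G_y$ is large. If not, $\|\Gamma(s)\|$ is unbounded, and Theorem~\ref{stab} gives the same conclusion. This contradicts admissibility.

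If $T=T_S$, then $g_\alpha^{-1}y\to x$ by (U2) and (U3). So $\limsup\|g_\alpha^{-1}\|<\infty$ as well, and $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(2) If $Z(G)$ is compact, use Theorem~\ref{nets} and (U1). If not, let $G\to H$ be as in Lemma~\ref{bohr}. Then $H$, with its left uniform structure, is a free $G$-space with a non-closed orbit.

(1) If $Z(G)$ is not compact, or $\lambda$ is contracting, there is a sequence $g_n\to\infty$ in $Z(G)$, or in $\lambda(k^\times)$, with $\|g_n\|$ bounded. Then $M(g_n)=\{e\}$, and (P) fails by Theorem~\ref{criterion}.

Conversely, assume that $Z(G)$ is compact and no cocharacter is contracting. By Theorem~\ref{nets} and (U1), it suffices to show that a sequence with $\|g_n\|$ bounded has a bounded subsequence. Write $g_n=c_na_nr_nc'_n$ as in (A5), so that $\|a_nr_n\|$ is bounded. The normal unipotent subgroup $R$ acts trivially on the composition factors of the $G$-module $\spn(G)$. So $a_nr_n$ and $a_n$ have the same eigenvalues on $\spn(G)$, and all $|\chi(a_n)|$ are bounded above.

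The cocharacter $\lambda$ of Lemma~\ref{torus} thus has $\langle\chi,\lambda\rangle\ge0$ for all weights. It is not contracting, so it is central. Hence, along a subsequence, all $|\chi(a_n)|$ are bounded away from $0$, and so is the determinant of $g_n$ on $\spn(G)$. By Cramer's rule $\|g_n^{-1}\|$ is bounded, and $(*)$ completes the proof.
\end{proof}

\section{Images of homomorphisms}\label{hom}

We prove Theorem~\ref{images}. Necessity in both parts follows from Lemma~\ref{bohr}, since a locally compact subgroup of a Hausdorff group is closed.

\subsection{Minimality}
Let $Z(G)$ be compact and let $\tau$ be a coarser Hausdorff group topology on $G$. With its left uniform structure, $(G,\tau)$ is a free $G$-space. If $g_\alpha\to e$ in $\tau$, then by Theorem~\ref{main}(2) every subnet has a further subnet converging in $G$, necessarily to $e$. So $\tau$ is the original topology. \qed

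\subsection{Closed images}
Assume that all quotients of $G$ have compact center. In characteristic zero, \cite[Theorem B]{BL} states that $G$ is sealed as soon as its quotients by normal unipotent algebraic subgroups have compact center. So let $\operatorname{char}k=p>0$.

Let $\phi:G\to H$ be a continuous homomorphism with dense image in a Hausdorff group, and let $N=\ker\phi$. We show that $\phi$ is onto, by induction on $\dim\bG$. The idea of recovering scalar multiplication from the group action comes from \cite{BL}. Here we realize it by central polynomials.

\medskip\noindent
\emph{Step 1: The case $\bR=1$.}
By (A5) it suffices to show that $h\in\phi(G)$ whenever $\phi(a_\alpha)\to h$ with $a_\alpha\in A$. Take $\lambda$ as in Lemma~\ref{torus}. For $u\in U_\pm$ we have $a_\alpha^{\pm1}ua_\alpha^{\mp1}\to e$, so $h^{\pm1}\phi(u)h^{\mp1}=e$. Thus $U_\pm\subset N$ and $G=NZ_\lambda$.

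The weights occurring in $\spn(Z_\lambda)$ have finite non-zero limits on $a_\alpha$. By (A2), a tail of $(a_\alpha)$ is bounded modulo the centralizer of $Z_\lambda$ in $A$. The image of this centralizer in $G/N$ is central, hence precompact. So $a_\alpha N$ has a convergent subnet, and $h\in\phi(G)$.

\medskip
Now let $\bR\neq1$, and let $\bW$ be a non-trivial split unipotent normal subgroup of least dimension. It suffices to prove that $\phi(W)$ is closed. Indeed, it is then normal in $H$, and the induction hypothesis applies to $G/W\to H/\phi(W)$.

\medskip\noindent
\emph{Step 2: A proper equivariant homomorphism $j$ from $W$ to a non-trivial irreducible $G$-module $E$.}
The commutators in $\bW$ generate a smaller split normal subgroup, by (A3), so $\bW$ is commutative. In the same way it is killed by $p$. Hence $\bW\cong\bG_a^n$. The $G$-translates of its coordinate functions span a finite dimensional space of additive polynomials. Dualizing, we embed $\bW$ equivariantly in a linear representation. Passing to a composition factor gives a non-zero equivariant $k$-homomorphism $j:\bW\to E$ with $E$ irreducible.

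Let $W_0$ be the kernel of $j$ in $W$. By the minimality of $\bW$, the identity component of the Zariski closure of $W_0$ has no non-trivial split unipotent normal subgroup. So $W_0$ is compact by (A5), and $j:W\to E$ is proper by (A2).

If $G$ acted trivially on $E$, the curves $s\mapsto[g,sw]$, for $g\in G$ and $w\in W$, would lie in $W_0$ and so be constant. Then $W$ would be central, whereas $Z(G)$ is compact.

\medskip\noindent
\emph{Step 3: Small scalars.}
The image of $G$ spans a simple subalgebra $\mathcal E\subset\End_k(E)$, whose center $k_1$ is a finite extension of $k$. The elements $g-1$ span a non-zero ideal, so they span $\mathcal E$. By Razmyslov's theorem \cite{Ra}, for each matrix size there is a multilinear non-commutative polynomial over $\mathbb Z$ whose values on matrices of that size, over any field, are scalar and not all zero. By extension of scalars, one such $f$ takes values in $k_1$ on $\mathcal E$ and is not identically zero there.

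Thus $f(g_1-1,\dots,g_r-1)$ is a non-zero regular function $G^r\to k_1$ vanishing at the identity. By (A1), it is non-zero on some analytic arc $(g_1(y),\dots,g_r(y))$ through the identity. Put
\[
\xi(y)=f(g_1(y)-1,\dots,g_r(y)-1)\in\mathbb Z[G].
\]
For small $y\in k$, this element acts on $E$ as a scalar $\sigma(y)\in k_1$ with $|\sigma(y)|=c|y|^m$, where $c>0$ and $m\ge1$. It also acts on the $G$-module $W$, and $j(\xi(y)w)=\sigma(y)j(w)$.

\medskip\noindent
\emph{Step 4: $\phi(W)$ is closed.}
Put $N_0=N\cap W$. The subgroup $Q=j(N_0)$ is closed and stable under all $\sigma(y)$, and the map $W/N_0\to E/Q$ is proper. Fix a value $\sigma_0$ of $\sigma$ with $0<|\sigma_0|<1$. Then $Q_0=\bigcap_{i\ge0}\sigma_0^iQ$ is a finite dimensional vector space over $\mathbb F_p((\sigma_0))$. It is stable under $\sigma(y)$, so $\sigma(y)Q_0=Q_0$ for $y\neq0$. A $k_1$-norm on $E$ therefore induces a norm on $E/Q_0$ with $\|\sigma(y)x\|=|\sigma(y)|\,\|x\|$.

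The group $Q/Q_0$ is bounded, say by $\rho$. Otherwise some sequence $\sigma_0^{i_n}x_n$, with $x_n\in Q/Q_0$ and $i_n\to\infty$, would converge to a non-zero element of $\bigcap_i\sigma_0^iQ/Q_0=0$.

Suppose that $\phi(w_\alpha)\to h\notin\phi(W)$, with $w_\alpha\in W$. Then $w_\alpha\to\infty$ in $W/N_0$, so $\|j(w_\alpha)\|\to\infty$ in $E/Q_0$. Choose $y_\alpha\to0$ such that $\|\sigma(y_\alpha)j(w_\alpha)\|$ is bounded and at least $\rho+1$. A subnet of $w'_\alpha=\xi(y_\alpha)w_\alpha$ then converges to a non-trivial element of $W/N_0$.

On the other hand, $\xi(y)=\sum n_i\gamma_i(y)$, where the $\gamma_i$ are fixed words in $g_1,\dots,g_r$ and $\sum n_i=f(0,\dots,0)=0$. Hence
\[
\phi(w'_\alpha)=\prod_i\phi(\gamma_i(y_\alpha))\,\phi(w_\alpha)^{n_i}\,\phi(\gamma_i(y_\alpha))^{-1}\longrightarrow h^{\sum n_i}=e .
\]
This contradicts the injectivity of $\phi$ on $W/N_0$. \qed

\section{Banach modules}\label{banach}

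For matrix coefficients, duality removes the obstruction coming from contracting cocharacters.

\begin{cor}\label{mixing}
Let $G$ be as in Theorem~\ref{main}. Consider a strongly continuous, uniformly bounded representation of $G$ on a reflexive Banach space $V$, in which no non-compact closed normal subgroup fixes a non-zero vector. Then $\langle gv,f\rangle\to0$ as $g\to\infty$ modulo $Z(G)$, for all $v\in V$ and $f\in V^*$. In particular, the representation is mixing if $Z(G)$ is compact.
\end{cor}

\begin{proof}
By reflexivity the dual representation is strongly continuous, and a subgroup fixing a non-zero functional fixes a non-zero vector \cite[\S9]{BG}. So $V^*$ satisfies the same hypotheses.

Suppose that $|\langle g_nv,f\rangle|\ge\epsilon>0$ with $g_n\to\infty$ modulo $Z(G)$. By $(*)$ we may assume that $\|g_n\|\to\infty$ or $\|g_n^{-1}\|\to\infty$. Since $\langle g_nv,f\rangle=\langle v,g_n^{-1}f\rangle$, passing to the dual reduces us to the first case. Let $X$ be the weak closure of $Gv$ with $0$ removed, equipped with the norm uniformity and the weak topology. This is an admissible $G$-space, and a subnet of $(g_nv)$ converges in it. This contradicts Theorem~\ref{nets}.
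\end{proof}

\section{Further discussion}\label{further}

Connectedness of $\bG$ is needed in Theorem~\ref{main}, and (S) is needed in Theorem~\ref{criterion}. The group $(\SL_2(k)\times\SL_2(k))\rtimes\mathbb Z/2$ is expanding, but its action on the cosets of the first factor violates (S).

One might hope to dispense with admissibility by dividing by the kernel $N$ of the action on an orbit. The stabilizer should then be bounded modulo the center of $G/N$. This is false in positive characteristic.

\begin{exam}
Let $k=\mathbb F_p((t))$ with $p$ odd, and let $\mathbf K\subset\bG_a^2$ be the connected group $y^p=x+tx^p$. Comparing valuations shows that its $k$-points are integral. They are given by
\[
y\in\mathbb F_p[[t]],\qquad x=\sum_{i\ge0}(-1)^it^{e_i}y^{p^{i+1}},\qquad e_i=\frac{p^i-1}{p-1}.
\]
Let $\bG=\mathbf K\ltimes\bG_a^2$, where $(x,y)$ acts by $(b,z)\mapsto(b,z+xb)$. Put $b_n=t^{-p^n}$ and $j_n=e_n-p^n<0$. We claim that
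\begin{equation}\label{coef}
\text{the coefficient of $t^{j_m}$ in $xb_n$ is $(-1)^ny(0)$ if $m=n$, and $0$ otherwise.}
\end{equation}
The terms of $xb_n$ with $i>n$ are integral. The term $i=n$ is $(-1)^ny(0)t^{j_n}$ plus an integral series. A term with $i<n$ involves only exponents congruent to $e_i$ modulo $p^{i+1}$. The $p$-adic digits of such an exponent begin with a string of ones followed by $0$, while those of $j_m$ begin with a string of ones followed by $p-1$. This proves \eqref{coef}.

Let $N$ be the central subgroup of all $(0,z)$ such that no $t^{j_m}$ occurs in $z$. Let $L$ be the closed subgroup generated by $N$ and the elements $(b_n,0)$, which we denote again by $b_n$. By \eqref{coef}, $L$ is normal in the open subgroup $G_1=\{y(0)=0\}$ of index $p$. So $G/L$ carries a compatible invariant metric. Again by \eqref{coef}, the kernel of the action on $G/L$ is $N$. For $g\notin G_1$ the commutators $[g,b_n]$ tend to infinity in $G/N$. Hence $L/N$ is not bounded modulo the center of $G/N$.

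Moreover, $b_n$ acts trivially on $G_1/L$, while $g^{-1}b_ng\to\infty$ in $G_1/L$ for $g\notin G_1$. So on $L^2(G/L)$ the operators $b_n$ converge weakly to the projection onto $L^2(G_1/L)$, an idempotent which does not commute with $G$. In characteristic zero all idempotents in semitopological compactifications of a connected algebraic group are central \cite[Theorem B and \S3]{Le}. That theorem therefore does not extend to positive characteristic.
\end{exam}

Two problems remain open here. First, Corollary~\ref{mixing} says nothing about representations with non-compact kernel. In particular we do not prove, in characteristic $p$, that matrix coefficients of irreducible unitary representations decay modulo the projective kernel. Second, we have no structural description of the totally disconnected groups satisfying (S). A natural test case is given by the Kac--Moody groups of compact hyperbolic type for which Caprace and Thom \cite{CT} recently established the Howe--Moore property.

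\end{document}
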